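\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\hs}{_{\mathrm{HS}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\par\medskip\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Random phase-and-amplitude statistics of wave turbulence at arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Random Phase and Amplitude Formalism (RPA) predicts how the amplitude of a wave mode fluctuates and becomes Gaussian. It has been confirmed numerically for a three-wave system, and proved for the cubic Schr\"odinger equation in the limit of vanishing nonlinearity. We show that the form of its predictions does not depend on weak nonlinearity. For a class of three- and four-wave Hamiltonian systems, at any coupling and over any fixed time interval, we prove that in a large box each mode is a deterministic linear function of its own initial value and that of the opposite mode, plus an independent Gaussian process. This determines all moments, and reduces the single-mode RPA to the kinetic equation for the spectrum. The description holds jointly for $m$ of the $N$ modes with an error $mN^{-1/2+o(1)}$. For three-wave systems this is sharp: some sets of $m\gg N^{1/2}$ modes have an asymptotically singular distribution with respect to every random-phase ensemble.
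\end{abstract}

\maketitle

\section{Introduction}

A field of weakly interacting dispersive waves is usually described by the wave action spectrum $n_k=\av{|a_k|^2}$, which obeys the kinetic equation~\cite{ZLF,Naz}
\begin{equation}
dn_k/dt=-\gamma_kn_k+\eta_k .
\label{kin}
\end{equation}
Here $\gamma_k$ and $\eta_k$ are integrals of the spectrum over resonant wavevectors. The spectrum does not tell how a single realization fluctuates. In simulations the amplitudes are commonly prescribed and only the phases are random, so the dynamics itself has to generate the fluctuations.

The Random Phase and Amplitude Formalism (RPA) addresses this question~\cite{LN,CLNP,CLN,ES}. It takes independent uniform phases and independent amplitudes of arbitrary distribution, and expands in the nonlinearity. It predicts that the probability density function (PDF) of $s=|a_k|^2$ satisfies
\begin{equation}
\frac{\partial\mathcal P}{\partial t}=\frac{\partial}{\partial s}\Bigl[s\Bigl(\gamma_k\mathcal P+\eta_k\frac{\partial\mathcal P}{\partial s}\Bigr)\Bigr],
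\label{pdf}
\end{equation}
whose general solution was given in Ref.~\cite{CJKN}. It has also been argued that the PDF can have intermittent algebraic tails~\cite{CLNP}, and that all $N$ phases in a box remain independent to leading order~\cite{CLN}.

Tanaka and Yokoyama~\cite{TY} simulated a three-wave system and found quantitative agreement with RPA for the PDF and for the moments up to the eighth order. They left several matters open: multi-mode statistics, four-wave systems (since simulated in Ref.~\cite{Zhu}), and the statistics of the change of $s$. They also observed that the agreement sets in after about one wave period, before the separation of time scales on which RPA rests.

In this study we determine the distribution of the modes in the large-box limit without expanding in the nonlinearity. Our main result, Theorem~1, is that
\begin{equation}
a_k(t)\simeq G_k(t)a_k(0)+\tilde G_k(t)a_{-k}^*(0)+\xi_k(t)
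\label{main}
\end{equation}
in distribution, jointly at several times and for up to $N^{1/2-o(1)}$ modes. The coefficients are deterministic, and $\xi$ is Gaussian and independent of the initial data. Theorem~2 shows that Eq.~(\ref{pdf}) is then a consequence of Eq.~(\ref{kin}). Theorem~3 identifies the coefficients with those of RPA at second order in the coupling. Theorem~4 shows that the exponent $1/2$ is sharp.

The closest rigorous work is by Deng and Hani~\cite{DH2}. Building on their derivation of the kinetic equation~\cite{DH1} (later extended in time~\cite{DH3}), they proved Eq.~(\ref{pdf}) and the independence of modes for the cubic Schr\"odinger equation in dimension $d\ge3$. Their nonlinearity vanishes as a power of the box size, the modes are observed at one time, and their number is at most logarithmic in the box size. For Gaussian data, de Suzzoni~\cite{dS} proved an asymptotic Wick formula for truncated Picard series, and for the Euler equation with an amplitude that vanishes logarithmically. Nonperturbative results for thermal equilibrium are given in Ref.~\cite{ZZZ}. Here the coupling is fixed and arbitrary, the data are neither Gaussian nor in equilibrium, and the dimension is arbitrary. Unlike Refs.~\cite{DH1,DH3}, we do not derive the kinetic equation.

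The mean response $G_k$ and the idea that distinct modes are weakly dependent go back to Kraichnan~\cite{Kr}, and the separation of a propagated part from mode-coupling noise is used in cosmology~\cite{CS}. Fourier modes of a field with rapidly decaying correlations are known to be Gaussian~\cite{Ma}, but non-Gaussian RPA fields are not of that kind~\cite{LN}. Our probabilistic tool is the second-order Poincar\'e method of Chatterjee~\cite{Ch} and Nourdin, Peccati and Reinert~\cite{NPR}.

Section~\ref{sec:scheme} defines the systems and estimates their response to a plane wave. The theorems are stated and proved in Sec.~\ref{sec:results}, and their limitations are discussed in Sec.~\ref{sec:end}.

\section{Analytical Scheme}
\label{sec:scheme}

\subsection{Model}

The sites $x$ form a periodic lattice of side $L$ in any dimension $d$. There are $N=L^d$ wavevectors $k\in(2\pi/L)\mathbb Z^d$ modulo $2\pi$. The Hamiltonian is
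\begin{equation}
\mathcal H=\sum_k\omega_k|a_k|^2+\sum_xW(u_x),\qquad
u_x=(Ka)_x=N^{-1/2}\sum_k\varphi_ka_ke^{ik\cdot x},
\end{equation}
where $\omega_k$ is real, $0\le\varphi_k\le1$, and $W$ is a smooth real function on $\mathbb C=\mathbb R^2$. The equation of motion is
\begin{equation}
da/dt=-i\omega a-iK^\dagger f(u),\qquad f=\partial W/\partial u^*,
\label{eom}
\end{equation}
with $f$ applied at each site. We write $f'$ and $f''$ for its real derivatives. The operator $Ke^{-i\omega t}K^\dagger$ is the convolution with $\kappa_t(x)=N^{-1}\sum_k\varphi_k^2e^{ik\cdot x-i\omega_kt}$.

We fix an arbitrary $T>0$ and treat three classes of systems. The constant $\Lambda$ is independent of $N$ and need not be small.
\begin{itemize}
\item[(A)] $|f'|,|f''|\le\Lambda$. Nothing more is assumed of $\omega_k$ and $\varphi_k$.
\item[(A$'$)] In addition to (A), $\sum_x|\kappa_t(x)|\le\Lambda$ for $|t|\le T$.
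\item[(B)] $\varphi_k=1$, the kernel $\hat\omega(x)=N^{-1}\sum_k\omega_ke^{ik\cdot x}$ satisfies $\sum_x|\hat\omega(x)|\le\Lambda$, and $W$ is $\lambda|u|^4/2$, $\lambda\ne0$, plus a real polynomial of degree at most three.
\end{itemize}
Class (A) contains saturable and sine-Gordon nonlinearities. Class (B) contains the discrete cubic Schr\"odinger equation of either sign, with or without a three-wave term.

\subsection{Ensemble of Initial Data}

We take $a_k(0)=Y_k=\chi_k(g_k)$, where the $g_k$ are independent standard Gaussian vectors in $\mathbb R^2$. The maps $\chi_k$ have first and second derivatives bounded by a constant $B$, and the distribution of each $Y_k$ is rotation invariant. This includes Gaussian data and smoothly distributed bounded amplitudes. It also includes the prescribed amplitudes of Ref.~\cite{TY}, for which $\chi_k=\sqrt{n_k(0)}\exp[2\pi i\Phi(g_{k,1})]$ with the normal distribution function $\Phi$.

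The translations $a_k\mapsto e^{-ik\cdot y}a_k$ preserve the ensemble and commute with the flow. We call this property homogeneity.

We regard $\mathbb C^N$ as a real space with the scalar product $(v,w)=\re\sum v_k^*w_k$ and norm $|v|$. The maximum, operator and Hilbert--Schmidt norms are $|\cdot|_\infty$, $|\cdot|\op$ and $|\cdot|\hs$, and $\|R\|_p=\av{|R|^p}^{1/p}$. Gradients are taken with respect to $Y$ unless marked otherwise. Constants $C,c>0$ may depend on $T$, $B$, $\Lambda$, $W$, $d$ and other fixed parameters, but not on $N$ or $m$.

Three standard facts about Gaussian measures will be used~\cite{Pi,NP}. First, a $1$-Lipschitz function of $g$ deviates from its mean by more than $y$ with probability at most $2e^{-y^2/2}$. Second, the Poincar\'e inequality gives
\begin{equation}
\|R-\av R\|_p\le C\sqrt p\,\|\nabla R\|_p,\qquad p\ge2,
\label{P}
\end{equation}
with $C$ independent of $p$. Third, if $\av R=0$, then
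\begin{equation}
\av{RR'}=\av{\Gamma(R,R')},\qquad
\Gamma(R,R')=\int_0^1\av{(\nabla_gR)(g^\sigma)}'\cdot\nabla_gR'(g)\,d\sigma .
\label{cov}
\end{equation}
Here $g^\sigma=\sigma g+\sqrt{1-\sigma^2}\,g'$, and $\av{\cdot}'$ averages over an independent copy $g'$ of $g$.

\subsection{Correspondence with Simulated System}

For $W=\epsilon|u|^2\re u$, Eq.~(\ref{eom}) becomes
\begin{equation}
\frac{da_k}{dt}=-i\omega_ka_k-\frac{i\epsilon}{2\sqrt N}\sum_{k_1+k_2=k}Va_1a_2-\frac{i\epsilon}{\sqrt N}\sum_{k_2=k+k_1}Va_2a_1^*,
\label{three}
\end{equation}
where $a_j=a_{k_j}$ and $V=\varphi_k\varphi_1\varphi_2$. After rescaling, this is the system of Ref.~\cite{TY} if $d=2$, $\omega_k\propto|k|^{3/2}$, and $\varphi_k\propto|k|^{1/4}$ below a cutoff.

Since the cubic energy is unbounded below, we saturate it. Choose a smooth compactly supported $w$ with $w(z)=|z|^2\re z$ for $|z|\le1$, and set
\begin{equation}
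W_\epsilon(u)=\epsilon^{-2}w(\epsilon u).
\end{equation}
This changes no order of the formal expansion in $\epsilon$. With the sharp cutoff of Ref.~\cite{TY} the system is of class (A). With a smooth cutoff it is of class (A$'$), because the Fourier coefficients of $\varphi_k^2e^{-i\omega_kt}$ are $O(|x|^{-d-1/2})$.

For $\epsilon\le1$ the flow is Lipschitz on $[0,T]$ uniformly in $\epsilon$ and $N$. Hence $\max_{t\le T}|u_x(t)|$ is a $C$-Lipschitz function of $g$. Its mean is at most $\av{|u_x(0)|}+\int_0^T\av{|\dot u_x|}dt\le C$, by homogeneity and $|\dot u|\le C|Y|$. Consequently the saturated solution also solves Eq.~(\ref{three}) on $[0,T]$, except with probability $CNe^{-c/\epsilon^2}$. Our total variation bounds therefore hold for Eq.~(\ref{three}) itself with this additional error.

\subsection{Response to a Plane Wave}

\head{Lemma 1} \textit{Let $R=\re[\beta^*a_k(t)]$ with $|\beta|=1$ and $0\le t\le T$. For each $p<\infty$ there is $Q\ge1$, independent of $k$, $t$ and $\beta$, such that}
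\begin{equation}
\|\nabla R\|_p\le Q,\qquad \bigl\|\,|\nabla^2R|\op\bigr\|_p\le QN^{-1/2}.
\end{equation}
\textit{One can take $Q=C$ in class (A$'$), $Q=Ce^{C(\ln N)^{1/3}}$ in class (A), and $Q=Ce^{C(\ln N)^{3/4}}$ in class (B). In all cases $Q=N^{o(1)}$.}

\pf Let $U(t,\tau)$ be the real-linear propagator of $\dot v=-i\omega v-iK^\dagger f'(u)Kv$. It is symplectic: $(iUv,Uw)=(iv,w)$. Let $\psi$ have the entry $\beta$ at $k$ and zero elsewhere, and set $Z(\tau)=KU(\tau,t)i\psi$. Duhamel's formula for the second variation and the symplectic identity give
\begin{align}
\nabla R&=-iU(0,t)i\psi,\label{grad}\\
\nabla^2R[v,w]&=\int_0^t\bigl(Z,\,f''(u)[KU(\tau,0)v,KU(\tau,0)w]\bigr)\,d\tau .\label{hess}
\end{align}
Thus $|\nabla^2R|\op\le\int_0^t|Z|_\infty|f''(u)|_\infty|U(\tau,0)|\op^2d\tau$. In class (A) we have $|U|\op\le e^{\Lambda T}$, so only $|Z|_\infty$ has to be estimated.

\textit{Class (A$'$).} With $Z^0=Ke^{-i\omega(\tau-t)}i\psi$,
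\begin{equation}
Z(\tau)=Z^0(\tau)-i\int_t^\tau\kappa_{\tau-\tau'}*[f'(u)Z](\tau')\,d\tau'.
\label{volt}
\end{equation}
Since $|Z^0|_\infty\le N^{-1/2}$, Gronwall's inequality gives $|Z|_\infty\le CN^{-1/2}$ in every realization.

\textit{Class (A).} Regard $Z_x$ as a real $2\times2$ matrix acting on $\beta$. A translation only rotates $\beta$, so the distribution of $|Z_x|\hs$ does not depend on $x$. Since $\sum_x|Z_x|^2\le C$, we obtain $|\av{Z_x}|\le CN^{-1/2}$.

The derivative of $Z(\tau)$ in the direction $v$ is
\[
\int_t^\tau\mathcal M\,f''(u(\tau'))[Z(\tau'),KU(\tau',0)v]\,d\tau',\qquad \mathcal M=-KU(\tau,\tau')iK^\dagger .
\]
By the Cauchy--Schwarz inequality,
\[
|\nabla Z_x(\tau)|\le C\int_\tau^t\Bigl(\sum_y|\mathcal M_{xy}|^2|Z_y(\tau')|^2\Bigr)^{1/2}d\tau'.
\]
As $|\mathcal M|\op\le C$, the row and column sums of $|\mathcal M_{xy}|^2$ are bounded. H\"older's inequality therefore gives, for $r\ge2$,
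\[
\sum_x\Bigl(\sum_y|\mathcal M_{xy}|^2|Z_y|^2\Bigr)^{r/2}\le C^r\sum_y|Z_y|^r .
\]
Put $\mathcal Z_r=\av{\sum_x|Z_x|^r}^{1/r}$. Applying Eq.~(\ref{P}) at each site yields
\[
\mathcal Z_r(\tau)\le CN^{1/r-1/2}+C\sqrt r\int_\tau^t\mathcal Z_r(\tau')\,d\tau'.
\]
Hence $\mathcal Z_r\le CN^{1/r-1/2}e^{C\sqrt r}$. For $r\ge p$ this bounds $\|\,|Z|_\infty\|_p$, and we choose $r=\max\{2,p,(\ln N)^{2/3}\}$.

\textit{Class (B).} Here $K$ is unitary and $\dot u=-i\hat\omega*u-if(u)$. The on-site part of the flow conserves $W(u_x)$, so $|dW(u_x)/dt|\le C(1+|u|_\infty)^4$. For a suitable constant $C_0$, the function $C_0+W/\lambda$ is comparable to $1+|u|^4$. Gronwall's inequality for its maximum over $x$ gives global existence and
\[
\rho:=1+\max_{t\le T}|u(t)|_\infty\le C(1+|u(0)|_\infty).
\]
For a linearized solution $v$ in real space put $y_x=\re(u_x^*v_x)$. The quartic term contributes $-i\lambda(|u_x|^2v_x+2y_xu_x)$ to $\dot v_x$. Its first part does not change $|v_x|$. Its whole contribution to $\dot y_x$ cancels against that of the quartic term in $\dot u_x$. Therefore
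\begin{align*}
\bigl|d|v_x|/dt\bigr|&\le(|\hat\omega|*|v|)_x+C\rho|v_x|+C\rho|y_x|,\\
|\dot y_x|&\le\rho(|\hat\omega|*|v|)_x+C\rho^2|v_x|.
\end{align*}
In either the Euclidean or the maximum norm, $|v|+\rho^{-1/2}|y|$ thus changes at a relative rate of at most $C\rho^{3/2}$. So $|U|\op$, $\sqrt N|Z|_\infty$ and $|f''(u)|_\infty$ are all bounded by $e^{C\rho^{3/2}}$. Each $u_x(0)$ is a centered $B$-Lipschitz function of $g$, so $|u(0)|_\infty$ exceeds $z$ with probability at most $4Ne^{-cz^2}$. Integration gives $\|e^{C\rho^{3/2}}\|_p\le Ce^{C(\ln N)^{3/4}}$.
\epf

\section{Analytical Results}
\label{sec:results}

\subsection{Joint Distribution of Modes}

From now on we consider wavevectors with $k\ne-k$. Define
\begin{equation}
G_k(t)=\Bigl\langle\frac{\partial a_k(t)}{\partial Y_k}\Bigr\rangle,\quad
\tilde G_k(t)=\Bigl\langle\frac{\partial a_k(t)}{\partial Y^*_{-k}}\Bigr\rangle,\quad
X_k(t)=a_k(t)-G_kY_k-\tilde G_kY^*_{-k}.
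\end{equation}
By homogeneity, all other mean derivatives of $a_k(t)$ vanish, as does $\av{a_k(t)}$. Hence $\av{X_k}=0$ and $\av{\nabla X_k}=0$.

Let $\xi_k(t)$ be the centered Gaussian process that has the covariance of $X_k(t)$ and is independent of $Y$. Set
\begin{equation}
b_k(t)=G_k(t)Y_k+\tilde G_k(t)Y^*_{-k}+\xi_k(t),\qquad \nu_k(t)=\av{|X_k(t)|^2}.
\label{b}
\end{equation}
Homogeneity gives $\av{X_kX_l^*}=0$ unless $l=k$, and $\av{X_kX_l}=0$ unless $l=-k$, at any two times. Thus different pairs $(b_k,b_{-k})$ are independent, and each $\xi_k$ is rotation invariant. If $W$ depends only on $|u|$, a common phase rotation is also a symmetry. Then $\tilde G_k=0$ and all the $b_k$ are independent.

\head{Theorem 1} \textit{Consider a system of class (A), (A$'$) or (B). Let $S=-S$ contain $m$ wavevectors, and let $t_1,\dots,t_J\in[0,T]$ with $J$ fixed. Collect $a_k(t_j)$, $k\in S$, in a vector $\mathbf a\in\mathbb R^{2mJ}$, and define $\mathbf b$ likewise. With $Q$ from Lemma~1 for $p=4$, every $C^2$ function $h$ satisfies}
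\begin{equation}
|\av{h(\mathbf a)}-\av{h(\mathbf b)}|\le CQ^4\frac{m}{\sqrt N}\sup|\nabla^2h|\hs .
\label{T1}
\end{equation}
\textit{If $\zeta$ is an independent standard Gaussian vector, then for every $\delta>0$ the total variation distance obeys}
\begin{equation}
d_{\mathrm{TV}}(\mathbf a+\delta\zeta,\mathbf b+\delta\zeta)\le\frac{CQ^4}{\delta^2}\frac{m}{\sqrt N}.
\label{TV}
\end{equation}
\textit{For fixed $m$, each moment of $\mathbf a$ differs from that of $\mathbf b$ by at most $N^{-1/2+o(1)}$.}

\medskip
The noise $\delta\zeta$ represents a finite resolution of the observation. It spares us any assumption that $\xi$ is nondegenerate.

\pf Let $X_\alpha$ run over the real and imaginary parts of the $X_k(t_j)$. Let $Y_l$ denote any real coordinate of $Y$, and $\partial_l$ the derivative with respect to it. Lemma~1 gives $\|\nabla X_\alpha\|_4\le2Q$ and the Hessian bound for $X_\alpha$. Since $\av{\partial_lX_\alpha}=0$, Eq.~(\ref{P}) gives
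\begin{equation}
\|\partial_lX_\alpha\|_4\le CQN^{-1/2}\quad\text{for every }l .
\label{small}
\end{equation}
Thus, once the mean response is removed, no single initial mode has an appreciable influence on $X_\alpha$.

We claim that $\Gamma_{\alpha\alpha'}=\Gamma(X_\alpha,X_{\alpha'})$ satisfies
\begin{equation}
\|\Gamma_{\alpha\alpha'}-\av{\Gamma_{\alpha\alpha'}}\|_2\le CQ^2N^{-1/2},\qquad
\|\Gamma(X_\alpha,Y_l)\|_2\le CQN^{-1/2}.
\label{gam}
\end{equation}
The second bound follows from Eq.~(\ref{small}), because $Y_l$ depends on only one $g_k$. For the first, Minkowski's inequality reduces the problem to the standard deviation of $\nabla_gX_\alpha(g^\sigma)\cdot\nabla_gX_{\alpha'}(g)$ at fixed $\sigma$. By the chain rule, its gradient in $(g,g')$ is bounded by $C$ times
\[
|\nabla^2X_\alpha(g^\sigma)|\op|\nabla X_{\alpha'}(g)|+|\nabla^2X_{\alpha'}(g)|\op|\nabla X_\alpha(g^\sigma)|
+\Bigl(\sum_k|\nabla_kX_\alpha(g^\sigma)|^2|\nabla_kX_{\alpha'}(g)|^2\Bigr)^{1/2}.
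\]
Here $\nabla_k$ is the gradient in $Y_k\in\mathbb R^2$, and the last term comes from $\chi_k''$. Both $g$ and $g^\sigma$ are standard Gaussian. Lemma~1, Eq.~(\ref{small}) and the Cauchy--Schwarz inequality therefore bound the mean square of each term by $CQ^4/N$. The Gaussian Poincar\'e inequality proves the claim.

Now write $h(\mathbf a)=\tilde h(Y_S,X)$, so that $h(\mathbf b)=\tilde h(Y_S,\xi)$. The linear map $(Y_S,X)\mapsto\mathbf a$ couples only $k$ with $-k$ and has norm at most $CQ$. Hence $|\nabla^2\tilde h|\hs\le CQ^2|\nabla^2h|\hs$. Consider
\[
E(\sigma)=\av{\tilde h(Y_S,\sqrt\sigma X+\sqrt{1-\sigma}\,\xi)}.
\]
We differentiate, apply Eq.~(\ref{cov}) to the factor $X_\alpha$, and integrate by parts in $\xi$. Since $\av{\xi_\alpha\xi_{\alpha'}}=\av{\Gamma_{\alpha\alpha'}}$, the result is
\begin{equation}
E'(\sigma)=\frac12\sum_{\alpha,\alpha'}\bigl\langle(\Gamma_{\alpha\alpha'}-\av{\Gamma_{\alpha\alpha'}})\,\partial_\alpha\partial_{\alpha'}\tilde h\bigr\rangle
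+\frac1{2\sqrt\sigma}\sum_{\alpha,l}\bigl\langle\Gamma(X_\alpha,Y_l)\,\partial_\alpha\partial_l\tilde h\bigr\rangle,
\end{equation}
where $l$ runs over the coordinates of $Y_S$. Each sum has at most $Cm^2$ terms. By Eq.~(\ref{gam}) and the Cauchy--Schwarz inequality,
\begin{equation}
|E'(\sigma)|\le C\sigma^{-1/2}Q^2mN^{-1/2}\bigl\|\,|\nabla^2\tilde h|\hs\bigr\|_2 .
\label{Eprime}
\end{equation}
Integration over $\sigma$ proves Eq.~(\ref{T1}). For a polynomial $h$ and fixed $m$, the last norm is $N^{o(1)}$, since Lemma~1 and Eq.~(\ref{P}) bound all moments of $Y_k$, $X_k$ and $\xi_k$. This proves the statement on moments.

Finally, let $h(z)=\av{1_A(z+\delta\zeta)}$ for a measurable set $A$. For a symmetric matrix $D$ with $|D|\hs=1$,
\[
\mathrm{tr}(D\nabla^2h)=\delta^{-2}\av{1_A(z+\delta\zeta)\,(\zeta\cdot D\zeta-\mathrm{tr}D)}.
\]
The variable $\zeta\cdot D\zeta-\mathrm{tr}D$ has mean zero and variance $2$. Hence $|\nabla^2h|\hs\le\delta^{-2}$, and Eq.~(\ref{TV}) follows.
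\epf

\subsection{Moments and Distribution of Amplitude Fluctuations}

By Theorem~1 it suffices to study $b_k(t)$. Its mean action is $n=|G_k|^2n_k(0)+|\tilde G_k|^2n_{-k}(0)+\nu_k$. As in Ref.~\cite{TY}, we measure its deviation from Gaussianity by $F^{(p)}=\av{|b_k|^{2p}}/(p!\,n^p)-1$. Define
\begin{equation}
q=\frac{|G_k|^2n_k(0)}{n},\qquad \tilde q=\frac{|\tilde G_k|^2n_{-k}(0)}{n},
\end{equation}
and define $c_j(k)$ from the initial data by $1+F^{(p)}_k(0)=\sum_j\binom pjc_j(k)$. Then $c_0=1$ and $c_1=0$.

For a rotation-invariant variable $z$, the series $\sum_p\av{|z|^{2p}}y^p/(p!)^2$ is its characteristic function with the squared argument replaced by $-4y$. It is therefore multiplicative over independent sums. It equals $e^{\nu_ky}$ for $\xi_k$, and $e^{n_k(0)y}\sum_jc_j(k)[n_k(0)y]^j/j!$ for $Y_k$. Multiplying the three factors of Eq.~(\ref{b}) gives
\begin{equation}
1+F^{(p)}(t)=\sum_{i+j\le p}\frac{p!}{i!\,j!\,(p-i-j)!}\,c_j(k)\,c_i(-k)\,q^j\tilde q^{\,i}.
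\label{mom}
\end{equation}
The terms with $i=0$ form the RPA solution tested in Ref.~\cite{TY},
\begin{equation}
F^{(p)}=\sum_{j=2}^p\binom pjc_j(k)e^{-j\theta},\qquad e^{-\theta}=q .
\label{rpa}
\end{equation}
This is exact at any coupling when $W$ depends only on $|u|$. Otherwise the correction is $O(\tilde q^2)$, because $c_1=0$. For the three-wave model at a fixed time and $n_k(0)>0$, Theorem~3 below makes it $O(\epsilon^8)$.

When $\tilde G_k=0$, Eq.~(\ref{pdf}) is exact as well, wherever $G_k\ne0$ and $\nu_k>0$, with the coefficients
\begin{equation}
\gamma=-\frac{d}{dt}\ln|G_k|^2,\qquad \eta=\frac{d\nu_k}{dt}+\gamma\nu_k .
\end{equation}
Indeed, the radial characteristic function of $b_k$ is $\hat{\mathcal P}(y,t)=\hat{\mathcal P}(|G_k|y,0)e^{-\nu_ky^2/4}$. It satisfies $\partial_t\hat{\mathcal P}=-(\gamma/2)y\partial_y\hat{\mathcal P}-(\eta/4)y^2\hat{\mathcal P}$, which is the transform of Eq.~(\ref{pdf}). For prescribed amplitudes the solution is the Rice distribution
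\begin{equation}
\mathcal P(s)=\frac1{\nu_k}e^{-(s+s_0)/\nu_k}I_0\Bigl(\frac{2\sqrt{ss_0}}{\nu_k}\Bigr),\qquad s_0=|G_k|^2n_k(0).
\end{equation}

Two further consequences hold whether or not $\tilde G_k$ vanishes. First, suppose that $F^{(p)}_{\pm k}(0)\le0$ for all $p$, as for prescribed amplitudes and for Gaussian data. Each of the three series is then dominated term by term by an exponential, so $F^{(p)}(t)\le0$ for all $p$. These systems thus generate no single-mode intermittency in the large-box limit at any finite time, however strong the coupling.

Second, for Gaussian data, $|b_k(t_2)|^2-|b_k(t_1)|^2$ is a Hermitian form in two complex Gaussian variables. Diagonalization writes it as a difference of two independent exponential variables. The increments of $s$ therefore have an asymmetric Laplace distribution, which extends the Laplace law for $ds/dt$ found in Ref.~\cite{TY11}.

\subsection{Role of Kinetic Equation}

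The three parameters of Eq.~(\ref{b}) can be read off from mean actions alone.

\head{Theorem 2} \textit{Multiply $Y_k$ by $\mu$ and $Y_{-k}$ by $\mu'$, with $\mu,\mu'\in[0,1]$, and leave the other modes unchanged. In each of the three classes, the new ensemble has}
\begin{equation}
\av{|a_k(t)|^2}_{\mu,\mu'}=\mu^2|G_k|^2n_k(0)+\mu'^2|\tilde G_k|^2n_{-k}(0)+\nu_k+O(N^{-1/2+o(1)}),
\label{T2}
\end{equation}
\textit{where all quantities on the right refer to the original ensemble.}

\pf All these ensembles satisfy our assumptions with the same $B$. Move $(\mu,\mu')$ along a segment, and let a dot denote the derivative along it. Then $\dot Y$ is supported on $\pm k$ and $\|\dot Y\|_4\le C$. The derivatives of $G_k$ and $\tilde G_k$ are averages of the Hessian of $a_k(t)$ applied to $\dot Y$ and to unit vectors. By Lemma~1 they are $O(QN^{-1/2})$. Together with Eq.~(\ref{small}), this gives $\|\dot X_k\|_2\le CQN^{-1/2}$. Thus $G_k$, $\tilde G_k$ and $\sqrt{\nu_k}$ change by $O(QN^{-1/2})$. It remains to apply Theorem~1 with $h=|a_k|^2$ to the new ensemble.
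\epf

The coefficients of Eq.~(\ref{kin}) are integrals over a continuum and do not feel the removal of two modes. The kinetic prediction for the left side of Eq.~(\ref{T2}) is therefore
\[
\mu^2n_k(0)e^{-\int_0^t\gamma_k}+\nu_{\mathrm{kin}},\qquad
\nu_{\mathrm{kin}}=\int_0^t\eta_k(\tau)e^{-\int_\tau^t\gamma_k}d\tau .
\]
Suppose that it is accurate to within $\Delta$ for $(\mu,\mu')=(1,1)$, $(0,1)$ and $(0,0)$. Subtraction shows that
\[
n_k(0)\bigl||G_k|^2-e^{-\int_0^t\gamma_k}\bigr|,\qquad |\tilde G_k|^2n_{-k}(0),\qquad |\nu_k-\nu_{\mathrm{kin}}|
\]
are at most $2\Delta+o(1)$. After a constant phase rotation, $b_k(t)$ then agrees with $e^{-\frac12\int_0^t\gamma_k}Y_k$ plus an independent Gaussian variable of variance $\nu_{\mathrm{kin}}$, up to a mean square error $O(\Delta)+o(1)$. The PDF of the intensity of this sum solves Eq.~(\ref{pdf}) with the kinetic coefficients.

Hence the single-mode RPA holds whenever the kinetic equation holds mode by mode for these three ensembles. Since $T$ is arbitrary, this implication applies on the kinetic time scale, with $N\to\infty$ taken first.

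\subsection{Coefficients for Weak Nonlinearity}

In the rest of this section $W=W_\epsilon$ with $0<\epsilon\le1$, $\varphi_0=0$, and the system is of class (A$'$). Constants are independent of $\epsilon$ unless stated otherwise. Let $n_j=n_{k_j}(0)$, $\Omega=\omega_k-\omega_1-\omega_2$, $\Omega'=\omega_k+\omega_1-\omega_2$, and $\delta_t(\Omega)=\sin(\Omega t)/(\pi\Omega)$. Define
\begin{align}
\eta^{(2)}_k(t)&=\frac{\pi\epsilon^2}{N}\Bigl[\sum_{k_1+k_2=k}V^2\delta_t(\Omega)n_1n_2+2\sum_{k_2=k+k_1}V^2\delta_t(\Omega')n_1n_2\Bigr],\\
\gamma^{(2)}_k(t)&=\frac{2\pi\epsilon^2}{N}\Bigl[\sum_{k_1+k_2=k}V^2\delta_t(\Omega)n_2+\sum_{k_2=k+k_1}V^2\delta_t(\Omega')(n_1-n_2)\Bigr].
\end{align}
These are the coefficients of RPA, with Janssen's resonance function~\cite{Ja} in place of the delta function. (The factor $n_1-n_2$ is printed with the opposite sign in Ref.~\cite{TY}. The present sign makes the Rayleigh--Jeans spectrum stationary.)

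\head{Theorem 3} \textit{Uniformly in $N$, $k$ and $t\le T$,}
\begin{equation}
|G_k|^2=1-\int_0^t\gamma_k^{(2)}d\tau+O(\epsilon^3),\quad
\tilde G_k=O(\epsilon^2),\quad
\nu_k=\int_0^t\eta_k^{(2)}d\tau+O\Bigl(\epsilon^3+\frac{\epsilon^2}N\Bigr).
\end{equation}

\pf A superscript $0$ denotes the linear evolution. Let $f_0(u)=\epsilon(u^2/2+|u|^2)$, $P=f'(u)$ and $P^0=f_0'(u^0)$. We write $O_p(\cdot)$ for a bound in every norm $\|\cdot\|_p$, uniform in $x$.

We have $|f^{(j)}(u)|\le C\epsilon|u|^{2-j}$ for $j=0,1,2$. Since $f=f_0$ for $|u|\le1/\epsilon$, also $|f^{(j)}(u)-f_0^{(j)}(u)|\le C\epsilon^3|u|^{4-j}$. Homogeneity and $\varphi_0=0$ give $\av{u_x}=0$, so $u_x=O_p(1)$ by Eq.~(\ref{P}). The summability of $\kappa$ then gives $u_x-u_x^0=O_p(\epsilon)$. As $f_0'$ is linear, it follows that
\begin{equation}
P_x=O_p(\epsilon),\quad P_x-P_x^0=O_p(\epsilon^2),\quad \av{P_x}=O(\epsilon^3),\quad f''(u_x)-f_0''=O_p(\epsilon^3).
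\label{Pest}
\end{equation}
Equation~(\ref{volt}) applies to the forward or backward response $Z$ to any unit plane wave. It gives
\begin{equation}
Z_x-Z^0_x=Z^{(1)}_x+O_p(\epsilon^2N^{-1/2}),\qquad
Z^{(1)}=-i\int\kappa*(P^0Z^0)\,d\tau'=O_p(\epsilon N^{-1/2}).
\label{Zest}
\end{equation}

The mean response differs from the linear one by $-i\int_0^te^{-i\omega(t-\tau)}K^\dagger\av{PZ}d\tau$. By Eqs.~(\ref{Pest}) and (\ref{Zest}), $\av{P_xZ_x}=\av{P_x^0Z_x^{(1)}}+O(\epsilon^3N^{-1/2})$. This proves $\tilde G_k=O(\epsilon^2)$. Inserting $P^0v=\epsilon[(u^0+u^{0*})v+u^0v^*]$ and taking the complex-linear part, we find
\begin{equation}
G_ke^{i\omega_kt}=1-\frac{\epsilon^2}N\Bigl[\sum_{k_1+k_2=k}V^2n_2I(\Omega)+\sum_{k_2=k+k_1}V^2(n_1-n_2)I(\Omega')\Bigr]+O(\epsilon^3),
\end{equation}
where $I(\Omega)=\int_0^t\int_0^\tau e^{i\Omega(\tau-\tau')}d\tau'd\tau$. The formula for $|G_k|^2$ follows from
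\begin{equation}
2\re I(\Omega)=\Bigl|\int_0^te^{i\Omega\tau}d\tau\Bigr|^2=2\pi\int_0^t\delta_\tau(\Omega)\,d\tau .
\label{ident}
\end{equation}

Next let $a^{(1)}=-i\int_0^te^{-i\omega(t-\tau)}K^\dagger f_0(u^0)d\tau$ and $D_k=X_k-a_k^{(1)}$. Both $D_k$ and $\nabla D_k$ have mean zero. Duhamel's formula in Eq.~(\ref{grad}) gives $\nabla R=\nabla R^0+\int_0^te^{i\omega\tau}K^\dagger PZ\,d\tau$. The same integral with $P^0Z^0$ is the gradient of $\re(\beta^*a_k^{(1)})$. Using Eqs.~(\ref{hess}), (\ref{Pest}) and (\ref{Zest}), we obtain
\begin{equation}
\|\nabla X_k\|_4\le C\epsilon,\qquad |\nabla^2X_k|\op\le C\epsilon N^{-1/2},\qquad \|\nabla D_k\|_2\le C\epsilon^2 .
\label{Xest}
\end{equation}
By Eq.~(\ref{P}), $\|X_k\|_2\le C\epsilon$ and $\|D_k\|_2\le C\epsilon^2$. Thus $\nu_k=\av{|a_k^{(1)}|^2}+O(\epsilon^3)$. The distinct monomials $Y_1Y_2$ and $Y_2Y_1^*$ in $a_k^{(1)}$ are orthogonal, and the at most $2^d$ terms with $k_1=k_2$ contribute $O(\epsilon^2/N)$. Equation~(\ref{ident}) then gives the formula for $\nu_k$.
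\epf

Neither Eq.~(\ref{mom}) nor Theorem~3 uses a separation of time scales. At this order, the only requirement for the usual RPA coefficients is that $\delta_t$ act as a delta function in the sums. That depends on how the detunings are distributed, and not on $\epsilon$. The early agreement observed in Ref.~\cite{TY} therefore involves no contradiction.

\subsection{Breakdown of Phase Randomness}

A single triad has a correlation of order $\epsilon N^{-1/2}$, as is classical~\cite{ZLF}. A set of $m$ modes can contain of order $m^2$ triads, and their combined effect limits Theorem~1.

Suppose that $\omega_k$, $\varphi_k$ and $n_k(0)$ are given by functions independent of $N$, continuous near $k_a$, $k_b$ and $k_a+k_b$. Suppose that these three wavevectors and their opposites are all distinct. For $k=k_1+k_2$ and a fixed $t\le T$, set
\begin{equation}
\mathcal C(k_1,k_2)=V\,[n_1n_2-n_k(0)(n_1+n_2)]\int_0^te^{i\Omega\tau}d\tau .
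\end{equation}

\head{Theorem 4} \textit{Assume $\mathcal C(k_a,k_b)\ne0$. Fix a sufficiently small $\epsilon>0$ and any $\delta\ge0$. For large $L$ and each integer $1\le\ell\le cL$, there is a set $S$ of $m=2\ell^d+(2\ell-1)^d$ wavevectors, containing no opposite pair, such that}
\begin{equation}
d_{\mathrm{TV}}\bigl((a_k(t)+\delta\zeta_k)_{k\in S},\,\mathbf r\bigr)\ge1-C_{\epsilon,\delta}\frac{\sqrt N}{m}
\label{T4}
\end{equation}
\textit{for every random vector $\mathbf r$ whose phases are uniform, independent, and independent of its amplitudes.}

\medskip
The vector $(b_k(t)+\delta\zeta_k)_{k\in S}$ is such an $\mathbf r$. In class (A$'$), Eqs.~(\ref{TV}) and (\ref{T4}) thus place the threshold exactly at $m\sim\sqrt N$. In particular, the independence of all $N$ phases up to a small relative error~\cite{CLN} cannot hold uniformly in $N$.

\pf We first need the triad correlation with an error uniform in $N$. The main step is the bound
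\begin{equation}
\|\partial_lD_k\|_2\le C\epsilon^2N^{-1/2}.
\label{Dl}
\end{equation}
Let $Z^l=KU(\tau,0)e_l$, where $e_l$ is the unit vector of the coordinate $Y_l$, and let $y=f''(u)[Z,Z^l]$. Equation~(\ref{hess}) and the symmetry of the third derivative of $W$ give
\[
\nabla\partial_lR=\int_0^tU(\tau,0)^{\mathsf T}K^\dagger y\,d\tau .
\]
For $a_k^{(1)}$ the same formula holds with $U^0$ and $y^0=f_0''[Z^0,Z^{l,0}]$. By Eqs.~(\ref{Pest}) and (\ref{Zest}), $y_x-y_x^0=O_p(\epsilon^2/N)$ and $|y^0|_\infty\le C\epsilon/N$. Moreover,
\[
(U-U^0)(\tau,0)^{\mathsf T}K^\dagger y^0=\int_0^\tau U(\tau',0)^{\mathsf T}K^\dagger P(\tau')\,(i\kappa_{\tau'-\tau}*y^0)\,d\tau',
\]
and the field on which $U^{\mathsf T}K^\dagger$ acts here is again $O_p(\epsilon^2/N)$. Summing squares over the $N$ sites gives $\|\nabla\partial_lD_k\|_2\le C\epsilon^2N^{-1/2}$. Equation~(\ref{P}) then proves Eq.~(\ref{Dl}).

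For centered variables, Eq.~(\ref{cov}) implies
\[
\av{R_1R_2R_3}=\av{\Gamma(R_1,R_2)R_3}+\av{\Gamma(R_1,R_3)R_2},
\]
and constants may be subtracted from either $\Gamma$. By Eq.~(\ref{Xest}), the proof of Eq.~(\ref{gam}) applies with $Q$ replaced by $C\epsilon$. Hence $\av{XYY}=O(\epsilon N^{-1/2})$, while $\av{XXY}$ and $\av{XXX}$ are $O(\epsilon^2N^{-1/2})$, for any components. By Eq.~(\ref{Dl}), $\av{DYY}=O(\epsilon^2N^{-1/2})$ as well.

Now expand $\av{a_k^*a_1a_2}$ for $k_1$ near $k_a$ and $k_2$ near $k_b$, using $a_k=G_kY_k+\tilde G_kY_{-k}^*+X_k$. The term without $X$ vanishes by independence. Up to $O(\epsilon^2N^{-1/2})$, only terms with one $X$ remain. In them we may replace $X$ by $a^{(1)}$, $G$ by $e^{-i\omega t}$, and $\tilde G$ by zero. The three resulting averages are read off from Eq.~(\ref{three}), and give
\begin{equation}
\av{a_k^*a_1a_2}=i\epsilon N^{-1/2}[\mathcal C(k_1,k_2)+O(\epsilon)].
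\label{triad}
\end{equation}

Take cubes $S_1$ and $S_2$ of $\ell^d$ wavevectors at $k_a$ and $k_b$, and let $S=S_1\cup S_2\cup(S_1+S_2)$. With $z_k=a_k(t)+\delta\zeta_k$, define
\[
\mathcal T=\sum_{k_1\in S_1,\,k_2\in S_2}z^*_{k_1+k_2}z_{k_1}z_{k_2},\qquad
\Sigma=\sum_{k_1\in S_1,\,k_2\in S_2}|z_{k_1+k_2}z_{k_1}z_{k_2}|^2 .
\]
The noise does not change $\av{\mathcal T}$. If $\epsilon$ and $\ell/L$ are small, Eq.~(\ref{triad}) and continuity give $|\av{\mathcal T}|\ge c\epsilon m^2N^{-1/2}$. From here on constants may depend on $\epsilon$ and $\delta$.

The vector $z$ is a $C$-Lipschitz function of $(g,\zeta)$. Hence each $z_k$ has bounded moments and $\av\Sigma\le Cm^2$. A derivative of $\mathcal T$ with respect to one $z_k$ or $z_k^*$ is a quadratic sum that carries a nonzero wavevector, so its mean vanishes by homogeneity. By the Poincar\'e inequality, its variance is at most $C\sum_{k\in S}\av{|z_k|^2}\le Cm$. There are $m$ such derivatives, and a second application gives $\mathrm{Var}\,\mathcal T\le Cm^2$.

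Put $\varrho=m/\sqrt N$. We may assume $\varrho\ge1$, since otherwise Eq.~(\ref{T4}) is trivial. Consider the event $|\mathcal T|^2>\varrho\Sigma$. By Chebyshev's inequality, $|\mathcal T|\ge c\varrho m$ except with probability $C/\varrho^2$. By Markov's inequality, $\Sigma<c^2\varrho m^2$ except with probability $C/\varrho$. The event thus has probability at least $1-C/\varrho$ for $z$.

For $\mathbf r$, distinct terms of $\mathcal T$ are orthogonal under the phase average, so the mean of $|\mathcal T|^2$ at given amplitudes is $\Sigma$. The event then has probability at most $1/\varrho$. This proves Eq.~(\ref{T4}).
\epf

\section{Concluding Remark}
\label{sec:end}

We have determined the large-box distribution of the wave modes, up to their mean response and covariance, for three- and four-wave systems at arbitrary coupling. The relations among the moments and the shape of the PDF observed in Ref.~\cite{TY} follow from homogeneity and the small influence of each mode on the others. Weak turbulence theory is needed only for the values of $|G_k|$, $|\tilde G_k|$ and $\nu_k$, and these are already fixed by the evolution of the mean actions. The same description covers several times and many modes, up to the sharp three-wave threshold $\sqrt N$.

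The results have definite limits. The constants grow with $T$, so on the kinetic time scale the box must be enlarged before the coupling is reduced. Box sizes that are only a power of $1/\epsilon$ are not covered on that scale. The identification of the coefficients with those of the kinetic equation is unconditional at second order in $\epsilon$ for fixed time. At kinetic times it is conditional on the kinetic equation itself. At fixed coupling the purely cubic Hamiltonian is treated only after saturation or, in class (B), with a quartic term added. Forced systems and infinitely many modes per unit volume are not considered, so intermittency is not excluded there.

Theorem~4 relies on three-wave phase correlations. It does not decide how many amplitudes alone remain independent for non-Gaussian data, nor where the threshold lies when $W$ depends only on $|u|$. We leave these questions open.

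\end{document}
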